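\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{construction}{Construction}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title[Genus of semistable fibrations with one singular fibre]{The genus of a semistable fibration over an elliptic curve with one singular fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct semistable fibrations over an elliptic curve with exactly one singular fibre in every genus $g\geq 4$. We also prove that genus $g$ occurs over every elliptic curve if and only if $g\geq 5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\phi:X\to E$ be a fibration of a smooth complex projective surface over an elliptic curve, with general fibre of genus $g\geq 2$. Unless $\phi$ is isotrivial, some fibre must be singular (see \cite{Sz}). Castorena, Mendes Lopes and Pirola \cite{CMP} discovered that one singular fibre can be enough even when $\phi$ is semistable. Their examples exist over every elliptic curve, and the smallest one has genus $9$. Catanese, Corvaja and Zannier \cite{CCZ} then found an example of genus $9$ whose singular fibre is irreducible, and one of genus $10$. We know of no earlier example with $g<9$: the fibration of genus $4$ in \cite{CCZ} has two singular fibres, and Ishida's fibrations of genus $3$ with one singular fibre \cite{Ish} are not semistable. In the other direction, the inequalities of Tan \cite{Ta} give $g\geq 3$.

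In this note we prove the following.

\begin{theorem}
\leavevmode
\begin{enumerate}[i)]
\item For every $g\geq 5$, every elliptic curve is the base of a semistable fibration of genus $g$ with exactly one singular fibre.
\item The elliptic curve $v^2=u^3+1$ is the base of a semistable fibration of genus $4$ with exactly one singular fibre.
\item If $j(E)$ is transcendental, every semistable fibration $X\to E$ of genus $g\geq2$ with exactly one singular fibre satisfies $K_X^2<\frac43(g-1)$ and $g\geq 5$.
\end{enumerate}
\end{theorem}

So the genera that occur over every elliptic curve, or over a very general one, are exactly the integers $g\geq 5$. If the base may be chosen, every $g\geq 4$ occurs. The one genus for which we cannot decide existence is $g=3$, where $j(E)$ would have to be algebraic (see Remark \ref{three}).

Part iii) is proved in section 2. We use the cyclic covers of Viehweg and Zuo \cite{VZ}, together with the fact that the fibration deforms with its base. The idea of drawing Hodge-theoretic restrictions from deformations of the base is in the spirit of Landesman and Litt \cite{LL}. Part i) is proved in section 3, by composing the difference map of \cite{CMP} and \cite{CCZ} with a double cover. Part ii) needs a different construction, which is given by explicit equations in section 4.

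\smallskip

\noindent {\bf Notations and conventions.} All varieties are complex. A fibration has connected fibres. It is \emph{semistable} if it is relatively minimal and its fibres are reduced with at most nodes, and \emph{stable} if moreover no fibre contains a $(-2)$-curve. The origin of $E$ is denoted by $O$, and $\equiv$ is linear equivalence.

\section{Restrictions for a fibration over a general elliptic curve}

Let $\phi:X\to E$ be a semistable fibration of genus $g\geq 2$ whose only singular fibre is $F_0=\phi^*O$. Write $F$ for a general fibre, $\omega=\omega_{X|E}\cong\cO_X(K_X)$, $\chi=\chi(\cO_X)$ and $c_2=c_2(X)$. The divisor $K_X$ is nef and $c_2$ is the number of nodes of $F_0$, so $\chi\geq 1$ by Noether's formula. The slope inequality (\cite{CH}, \cite{Xi}) and the strict canonical class inequality (\cite[Lemma 3.1]{Ta}) read
\begin{equation}\label{known}
\frac{4(g-1)}{g}\,\chi\leq K_X^2<2g-2 .
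\end{equation}
In particular $X$ is minimal of general type, $\chi<g/2$ and $g\geq 3$.

The exact sequence
\begin{equation}\label{log}
0\to\omega^{-1}\to T_X(-\log F_0)\to\phi^*T_E(-O)\to 0
\end{equation}
defines the Kodaira--Spencer map $\kappa:T_E(-O)\to R^1\phi_*\omega^{-1}$. We need two properties of this map.

\begin{lemma}\label{extend}
If $j(E)$ is transcendental, then $T_E(-O)$ is a subbundle of a stable vector bundle $\cT$ of rank $2$ and degree $-1$, and $\kappa$ extends to a map $\cT\to R^1\phi_*\omega^{-1}$.
\end{lemma}

\begin{proof}
The fibration is defined over a finitely generated extension of $\overline{\mathbb Q}$. Hence it belongs to a family $\mathcal X\to\mathcal E\to S$ of fibrations of the same kind, where $S$ is a smooth variety over $\overline{\mathbb Q}$, and it corresponds to a complex point $s_0$ lying over the generic point of $S$. After shrinking $S$, both $\mathcal X$ and $\mathcal E$ are smooth over $S$, and the inverse image $\mathcal F$ of the zero section $O_S$ has normal crossings relative to $S$. As $j(E)$ is transcendental, $j$ is not constant on $S$, and so $dj\neq 0$ at $s_0$. We replace $S$ by a small disc through $s_0$ on which $j$ is a coordinate.

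Set $\cT=T_{\mathcal E}(-\log O_S)|_E$. The class of the extension
$$0\to T_E(-O)\to\cT\to\cO_E\to 0$$
is the Kodaira--Spencer class of the family of pointed curves $\mathcal E\to S$, which is not zero. A line subbundle of $\cT$ of degree $\geq 0$ would map isomorphically onto $\cO_E$ and split the extension. So $\cT$ is stable. Finally, the exact sequence
$$0\to\omega^{-1}\to T_{\mathcal X}(-\log\mathcal F)|_X\to\phi^*\cT\to 0$$
contains \eqref{log}, and so its connecting map extends $\kappa$.
\end{proof}

Let $\varepsilon:\widehat X\to X$ be the blow-up of the nodes of $F_0$, let $\Lambda$ be the exceptional divisor and let $N$ be the strict transform of $F_0$. Then $N$ is the normalisation of $F_0$, and
$$\varepsilon^*F_0=N+2\Lambda,\qquad \Lambda^2=-c_2 .$$

\begin{lemma}\label{neck}
Let $U$ be a small disc centred at $O$, with coordinate $t$. The pull-back to $\widehat X_U$ of the class $\kappa(t\partial_t)\in H^1(X_U,\omega^{-1})$ lies in the image of $H^1(\widehat X_U,\varepsilon^*\omega^{-1}(-N))$.
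\end{lemma}

\begin{proof}
It is enough to show that the pull-back of \eqref{log} to $N$ splits. Taking the residue of a logarithmic form along each branch of $F_0$ defines a section of the pull-back of $T_X(-\log F_0)$ to $N$. This section maps to $t\partial_t$, because $dt/t$ has residue $1$ along every branch.
\end{proof}

We recall also the semistability of the Higgs bundle of a family of curves (see \cite{Si}). Let $h:Y\to B$ be a fibration of a smooth projective surface with reduced nodal fibres, smooth outside a finite set $\Sigma\subset B$. Let
$$\theta:h_*\omega_{Y|B}\to R^1h_*\cO_Y\otimes\Omega^1_B(\Sigma)$$
be the cup product with the Kodaira--Spencer class. If $L\subset h_*\omega_{Y|B}$ and $\mathcal G\subset R^1h_*\cO_Y$ are subsheaves such that $\theta(L)\subset\mathcal G\otimes\Omega^1_B(\Sigma)$, then
\begin{equation}\label{higgs}
\deg L+\deg\mathcal G\leq 0 .
\end{equation}

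\begin{proposition}\label{bound}
Let $\phi:X\to E$ be a semistable fibration of genus $g\geq 2$ with exactly one singular fibre, and assume that $j(E)$ is transcendental. Then:
\begin{enumerate}[i)]
\item $K_X^2<\frac43(g-1)$;
\item $\chi<\frac g3$;
\item $g\geq 5$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $K_X^2\geq\frac43(g-1)$. We will contradict \eqref{higgs} on a cover of $X$.

\smallskip
\noindent\emph{Step 1: the cover.} Fix a rational number $\alpha$ with $0<\alpha<\min\{\frac13,\frac{g-1}{4c_2}\}$, and set $\tau=\frac13-\frac\alpha4$. Note that $\tau>\frac14$. The $\mathbb Q$-divisor $D=\varepsilon^*(K_X-\tau F_0)-2\alpha\Lambda$ satisfies $D\cdot\varepsilon^*F>0$ and
$$D^2=K_X^2-4\tau(g-1)-4\alpha^2c_2\geq\alpha(g-1)-4\alpha^2c_2>0 .$$
By Riemann--Roch a multiple of $D$ is effective. Thus for some $n>0$ there is a nonzero section $\sigma$ of $\varepsilon^*\omega^{n}$ with $\operatorname{div}\sigma\geq n(\tau\varepsilon^*F_0+2\alpha\Lambda)$.

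Extract an $n$-th root of $\sigma$, and apply Stein factorization and semistable reduction. We obtain a finite map $\rho:B\to E$, a fibration $h:Y\to B$ with $Y$ smooth and reduced nodal fibres, and a generically finite morphism $\widehat\pi:Y\to\widehat X$ over $\rho$. Setting $\pi=\varepsilon\circ\widehat\pi$, we also have a section $s$ of $\pi^*\omega$ with $s^n=\widehat\pi^*\sigma$. Let $d=\deg\rho$ and $P=\rho^*O$. After a further base change, $\tau P$ and $\alpha P$ are integral divisors. By construction
\begin{equation}\label{divs}
\operatorname{div}s\geq\tau h^*P+2\alpha\,\widehat\pi^*\Lambda .
\end{equation}

\smallskip
\noindent\emph{Step 2: the subsheaves.} Let $L=\cO_B(\tau P)$, and let $\Sigma$ contain $\rho^{-1}(O)$ and the critical values of $h$. By \eqref{divs}, $s$ defines a map $h^*L\to\pi^*\omega$. Composing it with the pull-back of relative logarithmic forms $\pi^*\omega\to\omega_{Y|B}$, we get an inclusion $L\subset h_*\omega_{Y|B}$. On the other hand, Lemma \ref{extend}, pull-back by $\pi$ and multiplication by $s$ give a map
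$$\psi:L\otimes\rho^*\cT\to L\otimes\rho^*R^1\phi_*\omega^{-1}\to L\otimes R^1h_*\pi^*\omega^{-1}\to R^1h_*\cO_Y .$$
Let $\mathcal G$ be the saturation of the image of $\psi$.

Let $\xi$ be a tangent vector at a general point $b\in B$. The differential of $\pi$ sends the Kodaira--Spencer class of $h$ in the direction $\xi$ to the class $\pi^*\kappa(d\rho(\xi))\in H^1(Y_b,\pi^*\omega^{-1})$. Multiplying by $s$, we see that $\theta_\xi(L_b)=\psi(L_b\otimes d\rho(\xi))$. Since $\mathcal G$ is saturated, it follows that $\theta(L)\subset\mathcal G\otimes\Omega^1_B(\Sigma)$. So \eqref{higgs} holds.

The bundle $\rho^*\cT$ is semistable of slope $-d/2$. Hence, if $\mathcal G$ has rank $k$,
$$\deg L+\deg\mathcal G\geq\tau d+k\left(\tau-\tfrac12\right)d .$$
The right hand side is positive for $k\leq 1$, because $\tau>\frac14$. Therefore $k=2$ and $\psi$ is injective.

\smallskip
\noindent\emph{Step 3: the contribution of the nodes.} Near a point of $P$, the subbundle $L\otimes\rho^*T_E(-O)$ is generated by $t^{-\tau}\otimes t\partial_t$, and $\psi$ sends this generator to $t^{-\tau}s\cdot\pi^*\kappa(t\partial_t)$. By Lemma \ref{neck}, $\pi^*\kappa(t\partial_t)$ comes from a class with values in the sheaf $\pi^*\omega^{-1}(-\widehat\pi^*N)$. Multiplication by $t^{-\tau}s$ maps this sheaf into $\cO_Y(-\alpha h^*P)$, by \eqref{divs} and the inequality
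$$N+2\alpha\Lambda\geq\alpha(N+2\Lambda)=\alpha\,\varepsilon^*F_0 .$$
So the restriction of $\psi$ to this subbundle vanishes along $\alpha P$, and so does the determinant of $\psi:L\otimes\rho^*\cT\to\mathcal G$. Consequently
$$\deg L+\deg\mathcal G\geq\tau d+(2\tau-1)d+\alpha d=\frac{\alpha d}{4}>0 .$$
This contradicts \eqref{higgs} and proves i).

\smallskip
Assertion ii) follows from i) and \eqref{known}, and it gives $g\geq 4$. If $g=4$, then $\chi=1$ and $3\leq K_X^2<4$. This case is excluded as in \cite[Remark 2.1]{CMP}. Namely, Debarre's inequality $K_X^2\geq 2p_g$ for minimal irregular surfaces of general type \cite{De} forces $p_g=q=1$, so $\phi$ is the Albanese map. But by \cite{CC}, the Albanese fibres of a minimal surface with $p_g=q=1$ and $K^2=3$ have genus $2$ or $3$. This proves iii).
\end{proof}

\begin{remark}\label{three}
{\rm Suppose that $g=3$. Then $j(E)$ is algebraic by Proposition \ref{bound}. By \eqref{known} and Debarre's inequality, $p_g=q=1$ and $K_X^2=3$. Hence $F_0$ has nine nodes, and since a stable curve of genus $3$ has at most six, $F_0$ contains $(-2)$-curves. The classification in \cite{Ish} concerns surfaces without $(-2)$-curves. We do not know whether this case occurs.}
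\end{remark}

\section{Double covers and fibrations of genus at least five}

Let $E=\mathbb C/(\mathbb Z\lambda_1+\mathbb Z\lambda_2)$ be any elliptic curve, and let $d_1,d_2\geq 2$ be integers. Set
$$E_1=\mathbb C/(\mathbb Zd_1\lambda_1+\mathbb Z\lambda_2),\qquad E_2=\mathbb C/(\mathbb Z\lambda_1+\mathbb Zd_2\lambda_2),$$
and let $f_i:E_i\to E$ be the natural isogeny, which has degree $d_i$.

\begin{construction}\label{double}
Let $A=E_1\times E_2$ and let $f:A\to E$ be the map $f(a_1,a_2)=f_1(a_1)-f_2(a_2)$. Let $B_i$ be a set of two distinct points of $\ker f_i$, and set
$$R=B_1\times E_2+E_1\times B_2 .$$
We have $R\equiv 2M$, where $M$ is the sum of a suitable fibre of each projection. Let $X'\to A$ be the corresponding double cover branched along $R$, let $X\to X'$ be the minimal resolution, and let $\phi:X\to E$ be the map induced by $f$.
\end{construction}

The surfaces $X$ themselves are well known. What matters here is that the four nodes of $R$ lie on the same fibre of $f$.

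\begin{proposition}\label{five}
The map $\phi$ of Construction \ref{double} is a semistable fibration of genus $d_1+d_2+1$, and its only singular fibre lies over $O$. One has $K_X^2=4$ and $\chi=1$.
\end{proposition}

\begin{proof}
The lattices of $E_1$ and $E_2$ together generate the lattice of $E$, so the fibres of $f$ are connected curves of genus $1$. The restriction of $f$ to each component of $R$ is \'etale, of degree $d_2$ on the components of $B_1\times E_2$ and of degree $d_1$ on the other two. Hence $X'\to E$ is smooth except at the four points over the nodes $B_1\times B_2$ of $R$, and these points lie over $O$. Every other fibre is a double cover of a curve of genus $1$ branched at $2d_1+2d_2$ points. So it is connected of genus $d_1+d_2+1$.

Let $t$ be a linear coordinate on $E$ at $O$. At a node of $R$ the functions $x_i=t\circ f_i$ are local coordinates on $A$, and $X'\to E$ is given by $z^2=x_1x_2$, $t=x_1-x_2$. This can be written
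$$(x_1+x_2+2z)(x_1+x_2-2z)=t^2 .$$
So the fibre of $X'$ has a node at this point, and the resolution replaces it by a $(-2)$-curve of multiplicity one carrying two nodes. The divisor $K_X$ is the pull-back of $M$. It is therefore nef, so that $\phi$ is relatively minimal, and $K_X^2=2M^2=4$. Since $c_2=8$, we get $\chi=1$.
\end{proof}

Taking $d_1=2$ and $d_2=g-3$ we obtain part i) of the Theorem.

\section{A fibration of genus four}

In this section $E$ is the curve $v^2=u^3+1$, $O$ is its point at infinity and $E^*=E-\{O\}$. The fibres will be intersections of a quadric and a cubic in a $\mathbb P^3$-bundle over $E$. Other surfaces with the same invariants were obtained as such intersections by Ling \cite{Li}.

Let $X_0,\dots,X_3$ be homogeneous coordinates on $\mathbb P^3$. Consider the following linear forms, with coefficients in the function field of $E$:
$$x=X_0/u,\qquad Y=X_1-x,\qquad Z=X_2-vx,\qquad W=X_3 .$$
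Define
\begin{align*}
Q&=4W^2+u(3Y^2+Z^2-4x^2),\\
G&=Z^2-Y^2-2xY+2Z(vx-uW),\\
C&=vZ(Z^2+3Y^2)-Y(3Z^2+Y^2)-4(x+Y)G .
\end{align*}
As forms in $X_0,\dots,X_3$, these have coefficients which are regular on $E^*$. Indeed, using $v^2-1=u^3$ one finds
\begin{align*}
Q&=4X_3^2+3uX_1^2-6X_0X_1+uX_2^2-2vX_0X_2+u^2X_0^2,\\
G&=X_2^2-X_1^2-uX_0^2-2X_3(uX_2-vX_0),\\
C&=\tfrac{v-1}{2}\bigl(X_2+X_1-\tfrac{v+1}{u}X_0\bigr)^3+\tfrac{v+1}{2}\bigl(X_2-X_1-\tfrac{v-1}{u}X_0\bigr)^3-4X_1G ,
\end{align*}
and in the last line every term with a denominator contains the factor $(v-1)(v+1)=u^3$.

On a small disc $U$ centred at $O$ we take the coordinate $t$ such that
$$u=t^{-2},\qquad v=rt^{-3},\qquad r=\sqrt{1+t^6}=1+\tfrac12t^6+\cdots .$$
Over $U-\{O\}$ we introduce new homogeneous coordinates $x,y,z,w$ by setting $Y=ty$, $Z=tz$ and $W=t^{-1}x+tw$. In other words,
\begin{equation}\label{glue}
X_0=ux,\qquad X_1=x+ty,\qquad X_2=vx+tz,\qquad X_3=t^{-1}x+tw .
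\end{equation}
This substitution has determinant $ut^3=t$. It gives
\begin{align*}
Q&=3y^2+z^2+8xw+4t^2w^2,\\
G&=-2zw-2txy+t^2(z^2-y^2)+2(r-1)t^{-2}xz,\\
C&=rz(z^2+3y^2)-t^3y(3z^2+y^2)-4(x+ty)G .
\end{align*}
Expanding the last line we get $C=zQ+tC'$, where
\begin{equation}\label{cprime}
\begin{split}
C'={}&8y(x^2+zw)+4t(3xy^2-xz^2-zw^2)+t^2y(3y^2-7z^2)\\
&+\frac{r-1}{t^3}\,z\bigl(t^2(z^2+3y^2)-8x(x+ty)\bigr).
\end{split}
\end{equation}
Note that $(r-1)/t^3$ is holomorphic on $U$ and vanishes to order $3$ at $t=0$.

\begin{construction}\label{four}
Glue $E^*\times\mathbb P^3$ and $U\times\mathbb P^3$ by \eqref{glue}, to get a $\mathbb P^3$-bundle over $E$. Let $X'$ be the subspace defined by $Q=C=0$ over $E^*$ and by $Q=C'=0$ over $U$.
\end{construction}

By GAGA the bundle and $X'$ are projective. We first describe $X'$ over $U$.

\begin{lemma}\label{local}
The fibre of $X'$ over $O$ consists of a smooth conic and a smooth elliptic curve, meeting transversally at four points $p_0,\dots,p_3$. In suitable local coordinates $\xi,\eta,t$, the surface $X'$ has equation $\xi\eta=t^5$ at $p_0$, and $\xi\eta=t$ at $p_1,p_2,p_3$.
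\end{lemma}

\begin{proof}
The fibre is cut out on the smooth quadric $3y^2+z^2+8xw=0$ by the equation $y(x^2+zw)=0$. In the plane with coordinates $x,z,w$, the smooth conics $z^2+8xw=0$ and $x^2+zw=0$ meet at the four distinct points
$$w=1,\qquad z=-x^2,\qquad x(x^3+8)=0 .$$
The component $y=0$ of the fibre is the first conic. The other component is the double cover of the second conic branched at these four points. So it is a smooth elliptic curve, and it meets the plane $y=0$ transversally at the four ramification points. We call $p_0$ the one with $x=0$.

In the chart $w=1$ the equation $Q=0$ reads
$$x=-\tfrac18(3y^2+z^2+4t^2).$$
Substituting this in $C'$, we get an equation $H(y,z,t)=0$ for $X'$. The function $H(y,z,0)$ has a nondegenerate critical point at each $p_i$. Let $\delta_i(t)$ be the value of $H(\cdot,\cdot,t)$ at its critical point near $p_i$. By the Morse lemma with parameters, $X'$ has local equation $\xi\eta=\delta_i(t)$. It remains to find the order of $\delta_i$ at $t=0$.

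For $i=1,2,3$ we have $y=0$, $z=-x^2$ and $x^3=-8$ at $p_i$. So \eqref{cprime} gives
$$\delta_i'(0)=\partial_tH(p_i)=-4z(xz+1)=36x^2\neq 0 .$$

The point $p_0$ is $y=z=t=0$. Write $H=H_0(y,t)+zH_1(y,z,t)$. By \eqref{cprime},
$$H_0=y(8x_0^2+12tx_0y+3t^2y^2),\qquad\text{where } x_0=-\tfrac18(3y^2+4t^2),$$
and $H_1=8y-4t+(\text{terms of order}\geq 2)$. Note that $H_0$ is homogeneous of degree $5$. Let $(y(t),z(t))$ be the critical point. The equation $\partial_yH_0+z\,\partial_yH_1=0$ gives $z(t)=O(t^4)$. The equation $H_1+z\,\partial_zH_1=0$ then gives $H_1=O(t^4)$ at the critical point, and in particular $y(t)=t/2+O(t^2)$. Hence $\delta_0(t)=H_0(\frac12,1)\,t^5+O(t^6)$. At $(y,t)=(\frac12,1)$ we have $x_0=-\frac{19}{32}$, and
\[
H_0\bigl(\tfrac12,1\bigr)=\frac12\Bigl(\frac{361}{128}-\frac{456}{128}+\frac{96}{128}\Bigr)=\frac1{256}\neq 0 .\qedhere
\]
\end{proof}

We now show that this fibre accounts for all the zeros of the discriminant. Recall (see \cite{Ben}) that there is an irreducible polynomial $\Delta(q,c)$ in the coefficients of a quadratic form $q$ and a cubic form $c$ in four variables, which is nonzero exactly when the scheme $q=c=0$ is a smooth curve. It is homogeneous of degree $33$ in $q$ and of degree $34$ in $c$. (These are the numbers of singular members in a general pencil of quadric sections of a cubic surface, and of cubic sections of a quadric.) The zero locus of $\Delta$ is preserved by linear substitutions and by adding multiples of $q$ to $c$. So for $T\in GL_4(\mathbb C)$ and a linear form $\ell$ we have
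\begin{equation}\label{inv}
\Delta(q\circ T,c\circ T)=(\det T)^{42}\Delta(q,c),\qquad\Delta(q,c+\ell q)=\Delta(q,c).
\end{equation}
The exponent is found by taking $T$ scalar, since $4\cdot 42=2\cdot 33+3\cdot 34$.

\begin{proposition}\label{genusfour}
Let $X$ be the minimal resolution of the surface $X'$ of Construction \ref{four}. Then $X\to E$ is a semistable fibration of genus $4$, and its only singular fibre lies over $O$. One has $K_X^2=4$ and $\chi=1$.
\end{proposition}

\begin{proof}
Let $\Delta_0=\Delta(Q,C)$, computed in the coordinates $X_0,\dots,X_3$. This is a regular function on $E^*$. Let $\Delta_1=\Delta(Q,C')$, computed in the coordinates $x,y,z,w$. This is a holomorphic function on $U$. The substitution \eqref{glue} has determinant $t$ and $C=zQ+tC'$, so \eqref{inv} gives $t^{42}\Delta_0=t^{34}\Delta_1$, that is,
\begin{equation}\label{eight}
\Delta_1=t^8\Delta_0 .
\end{equation}

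We claim that $\Delta_1$ vanishes to order at least $8$ at $t=0$. Let $(q,c)$ be any pair close to $(Q,C')|_{t=0}$. In the chart $w=1$, the restriction of $c$ to the surface $q=0$ has a unique critical point near $p_i$. The corresponding critical value $\delta_i(q,c)$ is a holomorphic function of $(q,c)$, and $\Delta$ vanishes wherever $\delta_i$ does. At $(Q,C')|_{t=0}$, the derivative of $\delta_i$ in the direction $(0,\dot c)$ is $\dot c(p_i)$. So the four hypersurface germs $\delta_i=0$ are smooth and distinct, and $\delta_0\delta_1\delta_2\delta_3$ divides $\Delta$ locally. By Lemma \ref{local}, this product has order $5+1+1+1=8$ along our family. This proves the claim.

By \eqref{eight}, $\Delta_0$ has no pole at $O$, and hence it is constant. The constant is not zero, because by Lemma \ref{local} the fibres over small $t\neq 0$ are smooth curves. Therefore every fibre over $E^*$ is a smooth complete intersection of a quadric and a cubic, and so is a connected curve of genus $4$.

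It follows that the only singular point of $X'$ is the point $p_0$, of type $A_4$. Its resolution is a chain of four $(-2)$-curves of multiplicity one in the fibre. Thus the fibre of $X$ over $O$ is reduced and has eight nodes. The conic has self-intersection $-4$ in $X$, so $X\to E$ is relatively minimal. Finally $c_2=8$, and $\chi=1$ by \eqref{known}, so $K_X^2=4$.
\end{proof}

This proves part ii) of the Theorem.

\begin{remark}
{\rm This example has $K_X^2=\frac43(g-1)$ and $g=4$. So the hypothesis on $j(E)$ cannot be removed from parts i) and iii) of Proposition \ref{bound}. The equations were found by requiring the automorphism $(u,v)\mapsto(\zeta^2u,\zeta^3v)$ of $E$, where $\zeta=e^{\pi i/3}$, to lift to the surface. The lift is
$$(X_0:X_1:X_2:X_3)\mapsto(\zeta^2X_0:X_1:\zeta^3X_2:\zeta X_3).$$}
\end{remark}

\begin{remark}
{\rm In Constructions \ref{double} and \ref{four} all the fibres of $X'\to E$ are stable curves. So for every $g\geq 4$ there is a morphism from an elliptic curve to the moduli stack $\overline{\mathcal M}_g$ which sends exactly one point to the boundary. However, $X'$ has rational double points. Hence the semistable fibrations $X\to E$ are not stable, unlike the examples of \cite{CMP} and \cite{CCZ}. For stable fibrations with smooth total space, the least genus lies between $4$ and $9$ by \cite{CMP}. Proposition \ref{bound} raises the lower bound to $5$ when $j(E)$ is transcendental, but we do not determine the exact value.}
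\end{remark}

\begin{thebibliography}{CMP}

\bibitem[Ben]{Ben} O.~Benoist, {\em Degr\'es d'homog\'en\'eit\'e de l'ensemble des intersections compl\`etes singuli\`eres}, Ann. Inst. Fourier \textbf{62} (2012), 1189--1214.

\bibitem[CMP]{CMP} A.~Castorena, M.~Mendes Lopes, G.~P.~Pirola, {\em Semistable fibrations over an elliptic curve with only one singular fibre}, arXiv:1707.08671.

\bibitem[CC]{CC} F.~Catanese, C.~Ciliberto, {\em Surfaces with $p_g=q=1$}, in ``Problems in the Theory of Surfaces and their Classification'' (Cortona, 1988), Symposia Math. \textbf{32}, 49--79.

\bibitem[CCZ]{CCZ} F.~Catanese, P.~Corvaja, U.~Zannier, {\em Fibred algebraic surfaces and commutators in the Symplectic group}, arXiv:1906.05806.

\bibitem[CH]{CH} M.~Cornalba, J.~Harris, {\em Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988), 455--475.

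\bibitem[De]{De} O.~Debarre, {\em In\'egalit\'es num\'eriques pour les surfaces de type g\'en\'eral}, Bull. Soc. Math. France \textbf{110} (1982), 319--342.

\bibitem[Ish]{Ish} H.~Ishida, {\em Catanese-Ciliberto surfaces of fiber genus three with unique singular fiber}, Tohoku Math. J. (2) \textbf{58} (2006), 33--69.

\bibitem[LL]{LL} A.~Landesman, D.~Litt, {\em Geometric local systems on very general curves and isomonodromy}, J. Amer. Math. Soc. \textbf{37} (2024), 683--729.

\bibitem[Li]{Li} S.~Ling, {\em Algebraic surfaces with $p_g=q=1$, $K^2=4$ and nonhyperelliptic Albanese fibrations of genus 4}, arXiv:1711.10650.

\bibitem[Si]{Si} C.~Simpson, {\em Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. \textbf{3} (1990), 713--770.

\bibitem[Sz]{Sz} L.~Szpiro, {\em Propri\'et\'es num\'eriques du faisceau dualisant relatif}, Ast\'erisque \textbf{86} (1981), 44--78.

\bibitem[Ta]{Ta} S.-L.~Tan, {\em The minimal number of singular fibers of a semistable curve over $\mathbb P^1$}, J. Algebraic Geom. \textbf{4} (1995), 591--596.

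\bibitem[VZ]{VZ} E.~Viehweg, K.~Zuo, {\em On the isotriviality of families of projective manifolds over curves}, J. Algebraic Geom. \textbf{10} (2001), 781--799.

\bibitem[Xi]{Xi} G.~Xiao, {\em Fibered algebraic surfaces with low slope}, Math. Ann. \textbf{276} (1987), 449--466.

\end{thebibliography}
\end{document}
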